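\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\title{Cluster-Robust Inference with More Controls than Observations: The Exact Price of Not Assuming Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cluster-robust inference with many unrestricted controls is based on least squares, and so requires the number of controls $K$ to be below the sample size $n$. When $K\ge n$, researchers rely instead on sparsity or on a bound for the coefficients. We construct a cluster-robust confidence interval for $n\le K=o(n^2)$ that is valid uniformly over \emph{all} coefficients in the outcome and treatment regressions. The distribution of the controls is unknown, apart from a lower bound $m$ on the eigenvalues of their second moment matrix. The length of the interval adapts to the accuracy of an arbitrary preliminary fit. It is of order $n^{-1/2}$ when $K=O(n)$ and the usual sparsity conditions happen to hold. We also derive the efficiency bound for this problem. At a Gaussian benchmark, giving up the sparsity assumption multiplies the attainable variance by exactly $1+\{K/n-(1-m)^2\}/(2m^2)$. Each endpoint of our interval attains the bound, by means of a ridge regression whose leverage is tuned to $1-m$.
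\end{abstract}

\section{Introduction}

Empirical researchers often estimate the effect $\beta$ of a scalar treatment from the model
\begin{equation}\label{model}
y_i=x_i\beta+w_i'\gamma+u_i,\qquad x_i=w_i'\pi+v_i,\qquad i=1,\dots,n,
\end{equation}
where $w_i$ contains $K$ controls and the observations are dependent within clusters. When $K<n$, least squares delivers inference that is valid whatever the value of $\gamma$, provided the standard errors are adjusted for the number of controls. Such adjustments are given by Cattaneo, Jansson and Newey (2018), Kline, Saggio and S\o lvsten (2020) and Jochmans (2022) for independent errors, and by D'Adamo (2018) and Koles\'ar, Min, Wang and Zhang (2026) for clustered errors.

When $K\ge n$ this route is closed. The standard alternatives are post-double-selection, the debiased lasso and double machine learning (Belloni, Chernozhukov and Hansen, 2014; Zhang and Zhang, 2014; Belloni et al., 2016; Chernozhukov et al., 2018). Their coverage rests on sparsity, or on rates of convergence for the fitted regressions. These conditions can fail in practice, with serious consequences (W\"uthrich and Zhu, 2023; Koles\'ar, M\"uller and Roelsgaard, 2023). D'Adamo (2018) describes the resulting choice: selection methods accommodate more controls, while least squares needs no sparsity. This paper asks whether one can have both, and at what cost.

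We obtain three results. First, for $n\le K=o(n^2)$ we give a closed-form cluster-robust interval whose coverage holds uniformly over all $(\beta,\pi,\gamma)$. It takes as inputs an arbitrary guess of the nuisance coefficients, such as a lasso fit, and a lower bound $m$ on the eigenvalues of the second moment matrix of the controls. Second, the quality of the guess affects only the length. If the mean squared error $\rho_n$ of the guess tends to zero, the length is $O_p(\sqrt K/n+\rho_n)$. Third, we find the exact efficiency bound. At a benchmark with Gaussian controls and standard normal errors, the best valid one-sided confidence bound behaves like a conventional bound with variance
\begin{equation}\label{headline}
\frac1n+\frac{K-(1-m)^2n}{2m^2n^2},
\end{equation}
and ours attains this when the guess is accurate. The first term is the variance available to a researcher who assumes sparsity and is right. The second is the price of not making the assumption. Root-$n$ length is therefore compatible with validity over all coefficients if and only if $K=O(n)$.

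These findings contribute to the literature on inference without sparsity. Li and M\"uller (2021) and Armstrong, Koles\'ar and Kwon (2020) require the researcher to bound the size of $\gamma$. The latter paper shows that, conditionally on the regressors, such a bound cannot be chosen from the data. Our coverage is over repeated samples of the regressors as well, and this is what allows the data to supply the bound. Zhu and Bradic (2018) and Bradic, Fan and Zhu (2022) allow $\gamma$ to be dense, but require the dependence among the regressors to be known or sparse. Zheng, Bonvini and Guo (2025) obtain intervals under slow nuisance convergence by perturbing the fitted regressions, using a supplied bound on the bias.

The paper also builds on the theory of adaptive confidence sets. The idea of estimating the loss of a preliminary fit by a quadratic statistic, and widening the confidence set accordingly, is taken from Robins and van der Vaart (2006), Robins et al.\ (2008) and Nickl and van de Geer (2013). Liu, Mukherjee and Robins (2020) use such statistics to test the coverage of double machine learning intervals. The order $\sqrt K/n$ is familiar from the estimation of explained variance (Dicker, 2014; Verzelen and Gassiat, 2018), and agrees with the lower bounds of Cai and Guo (2017). The order of (\ref{headline}) is thus what this literature suggests. To our knowledge, the exact bound, a procedure attaining it, and the validity of that procedure under clustering and an unknown non-Gaussian design are new.

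Section 2 sets out the framework and Section 3 the assumptions. Section 4 contains the interval and the three theorems. Section 5 tabulates the efficiency bound and Section 6 concludes. All proofs are in the Appendix.

\section{Framework and Motivation}

The sample consists of $G$ clusters of fixed size $T\ge1$, so that $n=GT$. We stack (\ref{model}) as $y=x\beta+W\gamma+u$ and $x=W\pi+v$. A subscript $g$ selects the rows of cluster $g$. For an $n\times n$ matrix $B$, $B_{gh}$ is its $(g,h)$ block, and $\off(B)$ is $B$ with its diagonal blocks set to zero. We write $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|$ for the operator norm. The standard normal distribution function is $\Phi$, and $c_\alpha=\Phi^{-1}(1-\alpha)$ for $\alpha\in(0,1/2)$.

Let $\phi=\gamma+\pi\beta$ be the coefficient in the regression of $y$ on $W$. The researcher has a \emph{guess} $(\tilde\pi,\tilde\phi)$ of $(\pi,\phi)$. We treat it as nonrandom; a guess that is independent of the sample is covered by conditioning on it. Define
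\[
\tilde x=x-W\tilde\pi,\qquad \tilde y=y-W\tilde\phi,\qquad
\tilde\beta=\frac{\tilde x'\tilde y}{\tilde x'\tilde x},\qquad \tilde u=\tilde y-\tilde x\tilde\beta .
\]
Thus $\tilde\beta$ is the usual partialling-out estimator. With $\theta_1=\pi-\tilde\pi$ and $\theta_2=\phi-\tilde\phi-\beta\theta_1$,
\begin{equation}\label{reduced}
\tilde x=W\theta_1+v,\qquad \tilde y-\tilde x\beta=W\theta_2+u .
\end{equation}
Let $\Sigma=\E[W_g'W_g]/T$. The mean squared error of the guess is
\[
\rho_n=\theta_1'\Sigma\theta_1+\theta_2'\Sigma\theta_2 .
\]

\begin{example}[Controls believed to be unimportant]
With $\tilde\pi=\tilde\phi=0$, $\tilde\beta$ is the short regression estimator. The researcher suspects that a long list of interactions and trends matters little, but wants conclusions that survive if this is wrong.
\end{example}

\begin{example}[Selection of controls]\label{ex:lasso}
The guess is a lasso fit on a separate pilot sample of $n_0$ observations. If $\pi$ and $\phi$ are $s$-sparse and $\beta$ is bounded, the usual rate is $\rho_n=O_p(s\log K/n_0)$; see Belloni et al.\ (2016) for conditions under clustering. Any other algorithm that returns coefficient vectors can be used instead.
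\end{example}

By (\ref{reduced}), the bias of $\tilde\beta$ is driven by $(W\theta_1)'(W\theta_2)$. Methods based on sparsity assume that this term is negligible. A lower confidence bound needs less, because
\begin{equation}\label{polar}
(W\theta_1)'(W\theta_2)\le\tfrac14|W(\theta_1+\theta_2)|^2 .
\end{equation}
It is enough to estimate a single explained sum of squares \emph{from above}. We therefore look for a matrix $A$, depending only on $W$, with two properties. Its diagonal blocks should vanish, so that the errors contribute nothing to the mean of a quadratic form in $A$, whatever their covariance within clusters. It should also satisfy $(W\theta)'A(W\theta)\ge|W\theta|^2$ approximately. When $W$ has rank $n$ the second property cannot hold for all $\theta$ at once, since $A$ has trace zero. It can, however, hold with high probability for each fixed $\theta$, and this suffices.

\section{Assumptions}

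The distribution of the data may change with $n$. Throughout,
\[
n\le K,\qquad K/n^2\to0 .
\]
The constant $m\in(0,1)$ below is specified by the researcher. The constant $C$ need not be known.

\begin{assumption}
The clusters $(W_g,v_g,u_g)$, $g=1,\dots,G$, are independent and identically distributed, with $\E[v_g\mid W_g]=0$ and $\E[u_g\mid W_g,v_g]=0$.
\end{assumption}

\begin{assumption}
The errors satisfy $\E[|v_g|^4\mid W_g]\le C$, $\E[|u_g|^4\mid W_g,v_g]\le C$, $\E[v_gv_g'\mid W_g]\succeq I/C$ and $\E[u_gu_g'\mid W_g]\succeq I/C$. The controls satisfy $\E|W_g\theta|^4\le C|\theta|^4$ for all $\theta\in\mathbb R^K$, and $\PP(|W_g|^2>CK)\le C/n^2$.
\end{assumption}

\begin{assumption}
$\Sigma\succeq mI_K$.
\end{assumption}

Let $\mathcal P_n(C)$ be the set of all distributions satisfying (\ref{model}) and Assumptions 1--3, with $(\beta,\pi,\gamma)$ ranging over $\mathbb R^{2K+1}$. A lower confidence bound $L$ is \emph{honest} at level $1-\alpha$ if
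\[
\limsup_{n\to\infty}\ \sup_{\PP\in\mathcal P_n(C)}\PP(L>\beta)\le\alpha\qquad\text{for every }C .
\]
Honest upper bounds and confidence sets are defined in the same way.

Assumption 1 leaves the dependence within a cluster unrestricted, for the controls as well as the errors, and allows heteroskedasticity of unknown form. It does require both regressions in (\ref{model}) to be linear in the controls. Assumption 2 consists of moment and tail conditions. It implies that $\|\Sigma\|$ is bounded, but does not require the controls to be Gaussian or to have independent components. Assumption 3 limits the collinearity of the controls in the population. Conditions of this kind are standard in the theory of the lasso, but here the value of $m$ enters the procedure. Corollary \ref{cor} shows that this is unavoidable.

\section{Main Results}

Define the ridge penalty, hat matrix and residual matrix
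\begin{equation}\label{ridge}
\lambda=\frac{m}{1-m}\{K-(1-m)n\},\qquad H=W(W'W+\lambda I)^{-1}W',\qquad M=I-H .
\end{equation}
For independent standard normal controls, this penalty gives every observation a leverage close to $1-m$. Set
\[
\hat p=\min_g\lambda_{\min}(M_{gg}),\qquad
\hat\kappa=\frac{\hat p^2mn}{\lambda+\hat pmn},\qquad A=\frac{\off(H)}{\hat\kappa}.
\]
Lemma \ref{lem:signal} in the Appendix shows that $\off(H)$ retains at least the fraction $\hat\kappa$ of any explained sum of squares, up to a negligible error. Hence $A$ has the two properties sought in Section 2.

Let $z_1=\tilde x/|\tilde x|$, $z_2=\tilde u/|\tilde u|$ and $a=z_1+z_2$, and put
\[
\hat R=z_1'Az_1+z_2'Az_2,\qquad
\hat s^2=\sum_g(z_{1g}'z_{2g})^2+\frac14\sum_{g<h}(a_g'A_{gh}a_h)^2 .
\]
The proposed lower confidence bound is
\begin{equation}\label{bound}
L_\alpha=\tilde\beta-\frac{|\tilde u|}{|\tilde x|}\Big\{\frac14a'Aa+\hat R^2+c_\alpha\hat s\Big\}\qquad\text{if }\hat R\le\frac12 .
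\end{equation}
We set $L_\alpha=-\infty$ if $\hat R>1/2$ or $|\tilde x||\tilde u|=0$. The upper bound $U_\alpha$ is minus the lower bound computed from $-\tilde y$, and the two-sided interval is $[L_{\alpha/2},U_{\alpha/2}]$.\footnote{If the endpoints cross, one can report their midpoint. This can only increase coverage.}

The first term in braces estimates the bias bound (\ref{polar}). The statistic $\hat R$ estimates from above the sum of the two $R^2$ coefficients that the guess has missed, and $\hat R^2$ accounts for a second-order bias. In $\hat s^2$, the first sum is the formula of Liang and Zeger (1986), and the second measures the noise in the estimated bias bound.

\begin{theorem}[Validity]\label{thm:valid}
For every sequence of guesses, $L_\alpha$ and $U_\alpha$ are honest at level $1-\alpha$. Consequently, so is $[L_{\alpha/2},U_{\alpha/2}]$.
\end{theorem}

Theorem \ref{thm:valid} places no condition on the sparsity or size of the coefficients, or on the accuracy of the guess. To describe the length of the interval, let $\sigma_v^2=\E|v_g|^2/T$, $\sigma_u^2=\E|u_g|^2/T$ and $\Omega_g=\E[v_gv_g'/\sigma_v^2+u_gu_g'/\sigma_u^2\mid W_g]$. Define
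\[
V_n=\frac1{n^2\sigma_v^4}\sum_g\E[(v_g'u_g)^2\mid W_g]
+\frac{\sigma_u^2}{8n^2\sigma_v^2}\sum_{g\ne h}\tr(\Omega_gA_{gh}\Omega_hA_{hg}).
\]
We say that $W$ is a \emph{benchmark design} if its rows are i.i.d.\ $\mathcal N(0,\Sigma)$ with $\Sigma$ in
\[
\mathcal S=\{I-h\vartheta\vartheta':\ |\vartheta|=1,\ 0\le h\le1-m\}.
\]
In such a design the covariance of the controls is the identity, except in one unknown direction.

\begin{theorem}[Length]\label{thm:length}
Consider any sequence of distributions in $\mathcal P_n(C)$ and any sequence of guesses.
\begin{enumerate}
\item[(a)] If $\rho_n\to0$, then $\beta-L_\alpha$ and $U_\alpha-\beta$ are $O_p(\sqrt K/n+\rho_n)$.
\item[(b)] If $\rho_n=o(\sqrt K/n)$, then $(\beta-L_\alpha)/\sqrt{V_n}$ and $(U_\alpha-\beta)/\sqrt{V_n}$ each converge in distribution to $\mathcal N(c_\alpha,1)$. In particular, each bound has asymptotic coverage exactly $1-\alpha$.
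\item[(c)] If $W$ is a benchmark design and the errors are independent of $W$, then $V_n/V_n^*\to1$ in probability, where
\begin{equation}\label{Vstar}
V_n^*=\frac{\E(v_g'u_g)^2}{nT\sigma_v^4}+\frac{\sigma_u^2}{\sigma_v^2}\cdot\frac{K-(1-m)^2n}{2m^2n^2}.
\end{equation}
\end{enumerate}
\end{theorem}

The first term of (\ref{Vstar}) is the usual cluster-robust variance of $\tilde\beta$. The second term is unaffected by the dependence of the errors within clusters.

\begin{remark}
In Example \ref{ex:lasso}, suppose that $s\log K=o(\sqrt K)$. One can then choose $n_0=o(n)$ such that $\rho_n=o_p(\sqrt K/n)$, so the pilot sample costs nothing to first order. When $K=O(n)$, this is the familiar condition $s^2\log^2K=o(n)$. Post-double-selection uses it to obtain coverage, whereas here it is used only to obtain length.
\end{remark}

\subsection{The efficiency bound}

The bound (\ref{bound}) was built from an inequality and one particular matrix, so it might be expected to waste information. The next theorem shows that at the benchmark it wastes none.

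Fix $\sigma_v,\sigma_u>0$ and any sequence of coefficients $(\beta,\pi,\gamma)$. For $\Sigma\in\mathcal S$, let $\PP_\Sigma$ be the distribution with these coefficients, a benchmark design with covariance $\Sigma$, and errors $v\sim\mathcal N(0,\sigma_v^2I)$ and $u\sim\mathcal N(0,\sigma_u^2I)$ independent of each other and of $W$. Under $\PP_\Sigma$, $V_n^*$ equals $\sigma_u^2/\sigma_v^2$ times (\ref{headline}).

\begin{theorem}[Efficiency]\label{thm:lower}
Let $L$ be any lower bound that is honest at level $1-\alpha$. It may be designed for the given $(\beta,\pi,\gamma)$. Then for every $t>0$,
\begin{equation}\label{envelope}
\limsup_{n\to\infty}\ \inf_{\Sigma\in\mathcal S}\PP_\Sigma\big(L>\beta-t\sqrt{V_n^*}\big)\le\Phi(t-c_\alpha).
\end{equation}
The bound $L_\alpha$ attains equality for all $t>0$ whenever $\rho_n=o(\sqrt K/n)$. Moreover, every confidence set $\mathcal C$ that is honest at level $1-\alpha$ satisfies
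\begin{equation}\label{pratt}
\liminf_{n\to\infty}\ \sup_{\Sigma\in\mathcal S}\frac{\E_\Sigma[\mathrm{length}(\mathcal C)]}{\sqrt{V_n^*}}\ge2\{(1-\alpha)c_\alpha+\Phi'(c_\alpha)\}.
\end{equation}
\end{theorem}

The bound applies even when $\pi=\gamma=0$. It measures the cost of guarding against dense coefficients when they are absent. For $\alpha=0.05$ the right side of (\ref{pratt}) is $3.33$, against $2c_{\alpha/2}=3.92$ for our equal-tailed interval. The same gap arises for the usual interval for a normal mean (Pratt, 1961).

\begin{corollary}\label{cor}
For fixed $m$, an honest lower bound with $(\beta-L)_+=O_p(n^{-1/2})$ uniformly over $\{\PP_\Sigma:\Sigma\in\mathcal S\}$ exists if and only if $K=O(n)$. In addition, $nV_n^*\sigma_v^2/\sigma_u^2\ge\frac12+\frac1m$ for all $K\ge n$, so the efficiency bound diverges as $m\to0$.
\end{corollary}

\begin{remark}
The identity plays the role of a reference matrix. If the researcher assumes $\Sigma\succeq m\Sigma_0$ for a known $\Sigma_0$, the results apply to $W\Sigma_0^{-1/2}$. The same transformation shows that the order $\sqrt K/n$ is optimal away from the benchmark. Let $\Sigma_0$ have eigenvalues in $[m_1,C]$ with $m_1>m$. Theorem \ref{thm:lower}, applied to $W\Sigma_0^{-1/2}$ with $m/m_1$ in place of $m$, shows that no honest bound improves on this order uniformly over the corresponding rank-one perturbations of $\Sigma_0$.
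\end{remark}

\section{Numerical Illustration}

Table \ref{tab} evaluates the efficiency bound. Each entry is the factor by which an optimal honest confidence bound must lie further from $\beta$ than one that correctly assumes sparsity. For example, with as many controls as observations and $m=1/2$, removing the assumption increases this distance by 58 per cent. Least squares gives no finite interval in that case. The entries are computed from (\ref{headline}) and are not simulations.

\begin{table}[ht]
\centering
\caption{The price of not assuming sparsity, $[1+\{K/n-(1-m)^2\}/(2m^2)]^{1/2}$}\label{tab}
\medskip
\begin{tabular}{lcccc}
\toprule
 & $K/n=1$ & $K/n=2$ & $K/n=5$ & $K/n=10$\\
\midrule
$m=0.75$ & 1.35 & 1.65 & 2.32 & 3.14\\
$m=0.50$ & 1.58 & 2.12 & 3.24 & 4.53\\
$m=0.25$ & 2.12 & 3.54 & 6.04 & 8.75\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}

Cluster-robust inference with unrestricted coefficients remains possible when the controls outnumber the observations, given random sampling of clusters and a bound on population collinearity. Sparsity then determines the length of the interval but not its coverage. The cost of this guarantee is given by (\ref{headline}), and it is a constant factor whenever $K=O(n)$.

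Three questions remain open. We have found the exact constant at the Gaussian benchmark, and only the order at other Gaussian designs. We have kept the cluster size fixed. Finally, we have required the guess to be independent of the sample. This is free to first order, but a version that reuses the pilot data would be preferable in small samples.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Armstrong, T., M. Koles\'ar and S. Kwon (2020). Bias-aware inference in regularized regression models. arXiv:2012.14823.
\item Belloni, A., V. Chernozhukov and C. Hansen (2014). Inference on treatment effects after selection among high-dimensional controls. \emph{Review of Economic Studies} 81.
\item Belloni, A., V. Chernozhukov, C. Hansen and D. Kozbur (2016). Inference in high-dimensional panel models with an application to gun control. \emph{Journal of Business \& Economic Statistics} 34.
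\item Bradic, J., J. Fan and Y. Zhu (2022). Testability of high-dimensional linear models with nonsparse structures. \emph{Annals of Statistics} 50.
\item Cai, T. and Z. Guo (2017). Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. \emph{Annals of Statistics} 45.
\item Cattaneo, M., M. Jansson and W. Newey (2018). Inference in linear regression models with many covariates and heteroscedasticity. \emph{Journal of the American Statistical Association} 113.
\item Chernozhukov, V., D. Chetverikov, M. Demirer, E. Duflo, C. Hansen, W. Newey and J. Robins (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econometrics Journal} 21.
\item D'Adamo, R. (2018). Cluster-robust standard errors for linear regression models with many controls. arXiv:1806.07314.
\item Dicker, L. (2014). Variance estimation in high-dimensional linear models. \emph{Biometrika} 101.
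\item Jochmans, K. (2022). Heteroscedasticity-robust inference in linear regression models with many covariates. \emph{Journal of the American Statistical Association} 117.
\item Kline, P., R. Saggio and M. S\o lvsten (2020). Leave-out estimation of variance components. \emph{Econometrica} 88.
\item Koles\'ar, M., P. Min, W. Wang and Y. Zhang (2026). Cluster-robust inference for quadratic forms. arXiv:2602.13537.
\item Koles\'ar, M., U. M\"uller and S. Roelsgaard (2023). The fragility of sparsity. arXiv:2311.02299.
\item Li, C. and U. M\"uller (2021). Linear regression with many controls of limited explanatory power. \emph{Quantitative Economics} 12.
\item Liang, K.-Y. and S. Zeger (1986). Longitudinal data analysis using generalized linear models. \emph{Biometrika} 73.
\item Liu, L., R. Mukherjee and J. Robins (2020). On nearly assumption-free tests of nominal confidence interval coverage for causal parameters estimated by machine learning. \emph{Statistical Science} 35.
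\item Nickl, R. and S. van de Geer (2013). Confidence sets in sparse regression. \emph{Annals of Statistics} 41.
\item Pratt, J. (1961). Length of confidence intervals. \emph{Journal of the American Statistical Association} 56.
\item Robins, J., L. Li, E. Tchetgen and A. van der Vaart (2008). Higher order influence functions and minimax estimation of nonlinear functionals. \emph{IMS Collections} 2.
\item Robins, J. and A. van der Vaart (2006). Adaptive nonparametric confidence sets. \emph{Annals of Statistics} 34.
\item Verzelen, N. and E. Gassiat (2018). Adaptive estimation of high-dimensional signal-to-noise ratios. \emph{Bernoulli} 24.
\item W\"uthrich, K. and Y. Zhu (2023). Omitted variable bias of Lasso-based inference methods: a finite sample analysis. \emph{Review of Economics and Statistics} 105.
\item Zhang, C.-H. and S. Zhang (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. \emph{Journal of the Royal Statistical Society B} 76.
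\item Zheng, M., M. Bonvini and Z. Guo (2025). Perturbed double machine learning: nonstandard inference beyond the parametric length. arXiv:2511.01222.
\item Zhu, Y. and J. Bradic (2018). Linear hypothesis testing in dense high-dimensional linear models. \emph{Journal of the American Statistical Association} 113.
\end{list}}

\appendix
\section*{Appendix}

Section A states the technical lemmas, Section B derives the main results from them, and Section C proves the lemmas. Stochastic orders are taken along an arbitrary sequence of distributions in $\mathcal P_n(C)$, which gives uniformity. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $(C,m,T)$. We write
\[
\epsilon=\sqrt K/n,\qquad k=K-(1-m)^2n,\qquad Q=(W'W+\lambda I)^{-1}.
\]
Since $n\le K=o(n^2)$, we have $\lambda\asymp k\asymp K$ and $n^{-1/2}\le\epsilon\to0$. Assumption 2 gives $\sigma_v\asymp\sigma_u\asymp1$.

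\section{Technical Lemmas}

The first lemma collects properties of the ridge hat matrix. The lower bound in (b) says that $\off(H)$ is nearly nonnegative on average, for any fixed function of the clusters.

\begin{lemma}\label{lem:ridge}
Let $(W_g,\mu_g)$ be i.i.d., with $\mu_g\in\mathbb R^T$, $\E|\mu_g|^4\lesssim1$, and $\E|W_g\theta|^4\le C|\theta|^4$ for all $\theta$. Put $f=\mu'\off(H)\mu$. Then:
\begin{enumerate}
\item[(a)] $\Var(f)\lesssim n^2/K$ and $\E|\off(H)\mu|^2\lesssim n^2/K$;
\item[(b)] $-\E f\lesssim n^2K^{-3/2}$ and $\E f\lesssim n^2/K$;
\item[(c)] $\E\sum_{g\ne h}|\mu_g|^2|H_{gh}|^2|\mu_h|^2\lesssim n^2/K$;
\item[(d)] $\|\off(H)\|=o_p(n/\sqrt K)$.
\end{enumerate}
\end{lemma}

The second lemma is the inequality on which validity rests.

\begin{lemma}\label{lem:signal}
For every nonrandom unit vector $\theta$, the vector $\mu=W\theta$ satisfies
\[
\E\big(\hat\kappa|\mu|^2-\mu'\off(H)\mu\big)_+\lesssim n/\sqrt K .
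\]
\end{lemma}

The third lemma transfers these bounds to $A$.

\begin{lemma}\label{lem:A}
With probability tending to one, $\hat\kappa\asymp n/K$. For $\mu$ as in Lemma \ref{lem:signal},
\[
\mu'A\mu\ge|\mu|^2-O_p(\sqrt K),\qquad \mu'A\mu=O_p(n),\qquad |A\mu|^2=O_p(K).
\]
Moreover, $|A|^2/K$ and $K/|A|^2$ are $O_p(1)$, and $\|A\|^2=o_p(K)$.
\end{lemma}

The fourth lemma treats the errors. Let $\bar v=v/(\sigma_v\sqrt n)$, $\bar u=u/(\sigma_u\sqrt n)$ and $b=\bar v+\bar u$. Define
\[
\Psi=\bar v'\bar u-\tfrac14b'Ab,\qquad
\bar s^2=\sum_g(\bar v_g'\bar u_g)^2+\frac14\sum_{g<h}(b_g'A_{gh}b_h)^2,\qquad s_n^2=V_n\sigma_v^2/\sigma_u^2 .
\]

\begin{lemma}\label{lem:clt}
Both $s_n/\epsilon$ and $\epsilon/s_n$ are $O_p(1)$. Also $\Psi/s_n\to\mathcal N(0,1)$ in distribution, and $\bar s/s_n\to1$ in probability.
\end{lemma}

The last lemma evaluates the constants in the benchmark design.

\begin{lemma}\label{lem:bench}
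Let the rows of $W$ be i.i.d.\ $\mathcal N(0,\Sigma)$, where $0\prec\Sigma\preceq I$ and $I-\Sigma$ has rank at most one. Let $\lambda$ be given by (\ref{ridge}) for any fixed $m\in(0,1)$. Then:
\begin{enumerate}
\item[(a)] $\tr Q-(1/m-1)$ and $\max_g\|M_{gg}-mI\|$ are $O_p(\sqrt{\log n/K})$;
\item[(b)] for any bounded sequence of symmetric $T\times T$ matrices $\Omega$,
\[
\sum_{g\ne h}\tr(\Omega H_{gh}\Omega H_{hg})=\Big(\frac{\tr\Omega}{T}\Big)^2\frac{n^2m^2(1-m)^2}{k}+o_p(n^2/K).
\]
\end{enumerate}
\end{lemma}

\section{Proof of Main Results}

\subsection{Proof of Theorem \ref{thm:valid}}

By symmetry it suffices to treat $L_\alpha$.

\emph{Step 1: normalization.} Let $\Theta=[\theta_1,\theta_2]$ and $D_\sigma=\diag(\sigma_v^2,\sigma_u^2)$. By (\ref{reduced}), the $n\times2$ matrix $[\tilde x,\tilde y-\tilde x\beta]$ equals $W\Theta+[v,u]$. Its expected Gram matrix is $\Gamma=n(\Theta'\Sigma\Theta+D_\sigma)$. Let $J$ be the upper triangular matrix with positive diagonal such that $J'\Gamma J=I$. Define
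\[
F=W\Theta J,\qquad E=[v,u]J,\qquad r=\E|F|^2\in[0,2].
\]
Then $\|J\|^2\lesssim1/n$ and $r\lesssim\rho_n$. Assumption 3 gives $|\Theta J|^2\le r/(mn)$. Hence $\E|F_g|^4\lesssim r^2/n^2$ and $\E[|E_g|^4\mid W]\lesssim1/n^2$. Chebyshev's inequality yields
\[
|F|^2=r+O_p(r\epsilon),\qquad F'E=O_p(\sqrt r\,\epsilon),\qquad (F+E)'(F+E)=I+O_p(\epsilon).
\]
Apply Lemma \ref{lem:A} to $W\Theta Jt$ for a fixed $t\in\mathbb R^2$. For the terms involving $E$, which have conditional mean zero, compute variances given $W$. This gives
\begin{equation}\label{orders}
\begin{gathered}
t'F'AFt\ge t'F'Ft-O_p(r\epsilon),\qquad F'AF=O_p(r),\\
F'AE=O_p(\sqrt r\,\epsilon),\qquad E'AE=O_p(\epsilon).
\end{gathered}
\end{equation}

The matrix $Z=[z_1,z_2]$ is the Gram--Schmidt orthonormalization of $F+E$. Since the Cholesky factor is smooth at the identity, $Z=(F+E)\hat J$ with $\hat J=I+O_p(\epsilon)$. All the preceding bounds therefore also hold for $\hat F=F\hat J$ and $\hat E=E\hat J$.

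Put $S=\hat F'\hat F\succeq0$ and $\tau=\tr S=r+O_p(r\epsilon)$. Let $\hat b$ be the sum of the two columns of $\hat E$. Use (\ref{orders}) with $t=(1,0)'$, $(0,1)'$ and $(1,1)'$, together with $S_{11}+S_{22}\ge2S_{12}$. We obtain
\begin{equation}\label{lowerR}
\hat R\ge\tau-O_p(\epsilon),\qquad \tfrac14a'Aa\ge S_{12}+\tfrac14\hat b'A\hat b-O_p(\sqrt r\,\epsilon).
\end{equation}
The first inequality implies $\hat R^2\ge\tau^2-O_p(r\epsilon)$.

\emph{Step 2: the estimation error.} Let
\[
d=(\tilde\beta-\beta)\frac{|\tilde x|}{|\tilde u|},\qquad
\nu=\frac{v'u}{|\tilde x||\tilde u|}=v'u\,\det(J\hat J)=O_p(\epsilon).
\]
The columns of $\hat E$ are $e_1=v/|\tilde x|$ and $e_2=\{u-(\tilde\beta-\beta)v\}/|\tilde u|$, so $e_1'e_2=\nu-d|e_1|^2$. The first row of the identity $Z'Z=I$ therefore reads
\begin{equation}\label{d}
|e_1|^2=1-S_{11}+O_p(\sqrt r\,\epsilon),\qquad d\,|e_1|^2=S_{12}+\nu+O_p(\sqrt r\,\epsilon).
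\end{equation}
Noncoverage can occur only on the event $\hat R\le1/2$. On that event, (\ref{lowerR}) gives $\tau\le1/2+O_p(\epsilon)$, and so $|e_1|^2\ge1/2-O_p(\epsilon)$. Also
\[
S_{11}S_{12}\le S_{11}^{3/2}S_{22}^{1/2}\le\tfrac{3\sqrt3}{16}\tau^2\le\tfrac13\tau^2 .
\]
It follows that
\[
d=S_{12}+\nu+\frac{S_{11}S_{12}}{|e_1|^2}+O_p(\sqrt r\,\epsilon)\le S_{12}+\nu+\tfrac23\tau^2+O_p(\sqrt r\,\epsilon).
\]
Combining this with (\ref{bound}) and (\ref{lowerR}), we have on the same event
\begin{equation}\label{key}
(L_\alpha-\beta)\frac{|\tilde x|}{|\tilde u|}\le\nu-\tfrac14\hat b'A\hat b-c_\alpha\hat s-\tfrac13\tau^2+O_p(\sqrt r\,\epsilon).
\end{equation}

\emph{Step 3: conclusion.} Pass to a subsequence along which $r\to r_\infty$. If $r_\infty>0$, the right side of (\ref{key}) is at most $-r_\infty^2/3+o_p(1)$, and $\PP(L_\alpha>\beta)\to0$.

Suppose $r_\infty=0$. Then $nJ'D_\sigma J=I-\E F'F\to I$, so the triangular matrix $\sqrt nD_\sigma^{1/2}J$ tends to $I$. Hence $\hat E=[\bar v,\bar u](I+o_p(1))$, and
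\begin{equation}\label{psi}
\nu-\tfrac14\hat b'A\hat b=\Psi+o_p(\epsilon).
\end{equation}
Let $\chi_g=\sqrt n(|\bar v_g|+|\bar u_g|+|F_g|/\sqrt r)$, omitting the last term if $r=0$. These variables are i.i.d.\ with bounded fourth moments. Uniformly in $g$,
\[
|Z_g-[\bar v_g,\bar u_g]|\le o_p(1)\,\chi_g/\sqrt n .
\]
The statistics $\hat s$ and $\bar s$ are Euclidean norms of vectors whose entries are the same bilinear expressions in $Z$ and in $[\bar v,\bar u]$. By the triangle inequality and Lemmas \ref{lem:ridge}(c) and \ref{lem:A},
\[
(\hat s-\bar s)^2\le\frac{o_p(1)}{n^2}\Big\{\sum_g\chi_g^4+\sum_{g\ne h}\chi_g^2|A_{gh}|^2\chi_h^2\Big\}=o_p(\epsilon^2).
\]
By Lemma \ref{lem:clt}, the right side of (\ref{key}) is then at most $s_n\{\Psi/s_n-c_\alpha+o_p(1)\}$, and $\limsup\PP(L_\alpha>\beta)\le\alpha$. \qed

\subsection{Proof of Theorem \ref{thm:length}}

(a) Since $r\lesssim\rho_n\to0$, we are in the case $r_\infty=0$ above. Thus $\hat s=s_n+o_p(\epsilon)$ and $|\tilde u|/|\tilde x|=(\sigma_u/\sigma_v)(1+o_p(1))$. By (\ref{orders}) and (\ref{d}), each of $\hat R$, $a'Aa$ and $d$ is $O_p(r+\epsilon)$. In particular $\PP(\hat R\le1/2)\to1$, and the claim follows from (\ref{bound}).

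(b) Now $r=o(\epsilon)$. The same bounds give $d=\nu+o_p(\epsilon)$, $a'Aa=\hat b'A\hat b+o_p(\epsilon)$ and $\hat R^2=o_p(\epsilon)$. By (\ref{psi}),
\[
(\beta-L_\alpha)|\tilde x|/|\tilde u|=c_\alpha s_n-\Psi+o_p(\epsilon),
\]
and Lemma \ref{lem:clt} applies. Changing the sign of $\tilde y$ leaves $V_n$ unchanged, which gives the statement for $U_\alpha$.

(c) Note that $\lambda+m^2n=mk/(1-m)$. By Lemma \ref{lem:bench}(a), $\hat p\to m$ in probability, and so $\hat\kappa=\{m^2(1-m)n/k\}(1+o_p(1))$. The matrices $\Omega_g$ equal a common $\Omega$ with trace $2T$. Lemma \ref{lem:bench}(b) gives
\[
\sum_{g\ne h}\tr(\Omega A_{gh}\Omega A_{hg})=\frac{4k}{m^2}(1+o_p(1)).
\]
Substituting this into the definition of $V_n$ gives (\ref{Vstar}). \qed

\subsection{Proof of Theorem \ref{thm:lower} and Corollary \ref{cor}}

Attainment follows from Theorem \ref{thm:length}(b) and (c). For the bound, write $\mathcal V(m)$ for expression (\ref{headline}). Set $\delta=t\sqrt{\mathcal V(m)}$, which tends to zero, and $\beta_0=\beta-\delta\sigma_u/\sigma_v$. Using the given coefficients, transform the data to
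\[
x^*=\frac{x-W\pi}{\sigma_v},\qquad y^*=\frac{y-W\phi-\beta_0(x-W\pi)}{\sigma_u}.
\]
Under $\PP_\Sigma$, the stacked vector $(x^*,y^*)$ is independent of $W$ and is centered Gaussian with covariance
\[
\Gamma_1=\begin{pmatrix}I&\delta I\\ \delta I&(1+\delta^2)I\end{pmatrix}.
\]

\emph{Step 1: a prior for the design.} Fix $m'\in(m,1)$. In the rest of this proof, $\lambda$, $k$, $Q$ and $H$ are computed with $m'$ in place of $m$. Let $\xi\in\mathbb R^K$ have density proportional to
\[
(1+|\xi|^2)^{-n/2}\exp(-\lambda|\xi|^2/2)\qquad\text{on the ball }|\xi|^2\le1/m-1 .
\]
Given $\xi$, let the rows of $W$ be i.i.d.\ centered Gaussian with covariance $\Sigma_\xi=(I+\xi\xi')^{-1}\in\mathcal S$. The likelihood is proportional to $(1+|\xi|^2)^{n/2}\exp(-|W\xi|^2/2)$. Hence the law of $\xi$ given $W$ is exactly $\mathcal N(0,Q)$ conditioned on the ball.

Under $\mathcal N(0,Q)$, the variable $|\xi|^2$ has variance $2|Q|^2\le2K/\lambda^2\to0$. Its mean $\tr Q$ tends in probability to $1/m'-1<1/m-1$, by Lemma \ref{lem:bench}(a). Removing the conditioning on the ball therefore changes the joint law of $(W,\xi)$ by $o(1)$ in total variation.

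\emph{Step 2: the two mixtures.} Let $\bar\PP_1$ be the mixture of $\PP_{\Sigma_\xi}$ over $\xi$. Put
\[
\omega=\delta\Big(1-\frac1{n\mathcal V(m')}\Big),\qquad \eta=\frac{\omega}{1-m'} .
\]
Let $\bar\PP_0$ be the mixture over $\xi$ of the distributions with the same design and with
\[
x^*=\sqrt\eta\,W\xi+v^*,\qquad y^*=\sqrt\eta\,W\xi+u^* .
\]
Here $v^*\sim\mathcal N(0,(1-\omega)I)$ and $u^*\sim\mathcal N(0,(1+\delta^2-\omega)I)$ are independent of each other and of $W$. In the original coordinates, each of these distributions has treatment coefficient $\beta_0$. For large $n$ they all belong to $\mathcal P_n(C)$, for one fixed $C$. Honesty gives $\bar\PP_0(L>\beta_0)\le\alpha+o(1)$.

The design $W$ has the same law under both mixtures. By Step 1 we may replace $\bar\PP_0$, at a cost of $o(1)$, by the law under which $W\xi$ given $W$ is $\mathcal N(0,H)$. Write $\bar H=H-(1-m')I$. Given $W$, the vector $(x^*,y^*)$ is then centered Gaussian with covariance
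\[
\Gamma_0=\Gamma_1+\begin{pmatrix}\eta\bar H&\eta\bar H-(\delta-\omega)I\\ \eta\bar H-(\delta-\omega)I&\eta\bar H\end{pmatrix}.
\]

\emph{Step 3: the likelihood ratio.} The rows of $W$ are independent, so Lemma \ref{lem:bench} applies with $T=1$. It gives
\[
|\bar H|^2=\frac{n^2m'^2(1-m')^2}{k}(1+o_p(1)),\qquad \tr\bar H=o_p(n).
\]
The diagonal of $\bar H$ contributes only $O_p(n\log n/K)$ to the first expression. Since $\eta(\delta-\omega)=O(1/n)$,
\begin{align*}
\tfrac12|\Gamma_0-\Gamma_1|^2&=2\eta^2|\bar H|^2+n(\delta-\omega)^2-2\eta(\delta-\omega)\tr\bar H\\
&=\frac{\omega^2}{\mathcal V(m')-1/n}+n(\delta-\omega)^2+o_p(1)=\frac{\delta^2}{\mathcal V(m')}+o_p(1).
\end{align*}
Because $\mathcal V(m')\ge(m/m')^2\mathcal V(m)$, we may pass to a subsequence along which $\delta^2/\mathcal V(m')\to t_1^2$ with $0<t_1\le tm'/m$.

Let $\ell_j$ be the eigenvalues of $\Gamma_0^{-1/2}\Gamma_1\Gamma_0^{-1/2}-I$. Both $\Gamma_0$ and $\Gamma_1$ are within $O(\delta)$ of $I$ in operator norm. Hence $\max_j|\ell_j|\to0$ and $\frac12\sum_j\ell_j^2\to t_1^2$ in probability. Under the null, given $W$, the log likelihood ratio is distributed as
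\[
\frac12\sum_j\Big\{\frac{\ell_j}{1+\ell_j}\,\zeta_j^2-\log(1+\ell_j)\Big\}
\]
with independent standard normal $\zeta_j$. By Lyapunov's theorem it converges to $\mathcal N(-t_1^2/2,t_1^2)$. Le Cam's third lemma and the Neyman--Pearson lemma now give
\[
\limsup\bar\PP_1(L>\beta_0)\le\Phi(tm'/m-c_\alpha).
\]
The infimum over $\mathcal S$ is at most the prior average. Letting $m'\downarrow m$ proves (\ref{envelope}).

For (\ref{pratt}), apply the same argument to the event $\beta_0\notin\mathcal C$, changing the sign of $y^*$ when $t<0$. The mixture $\bar\PP_1$ does not depend on $t$, and for every $t\ne0$,
\[
\liminf\bar\PP_1\big(\beta-t\sqrt{V_n^*}\in\mathcal C\big)\ge\Phi(c_\alpha-|t|m'/m).
\]
Integrate over $t$, using Fubini's theorem and Fatou's lemma, and let $m'\downarrow m$. The integral of $\Phi(c_\alpha-|t|)$ over $\mathbb R$ is the right side of (\ref{pratt}).

For the corollary, note that $nV_n^*\asymp K/n$. If $K=O(n)$, use $L_\alpha$ with the correct guess. If $K/n\to\infty$ along a subsequence, then (\ref{envelope}) with $t=1$ shows that $\sqrt n(\beta-L)_+$ is not uniformly tight. The last claim follows from $K/n-(1-m)^2\ge2m-m^2$. \qed

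\section{Proofs of Technical Lemmas}

We use two elementary facts. First, by Minkowski's inequality, every nonrandom matrix $B$ with $K$ rows satisfies
\begin{equation}\label{mom}
\E|W_gB|^4\le C|B|^4 .
\end{equation}
In particular $\E|W_g|^4\le CK^2$ and $\E|W_1W_2'|^4\lesssim K^2$.

Second, $M=(I+WW'/\lambda)^{-1}$ satisfies leave-out identities. Let $Q_g=(\lambda I+\sum_{h\ne g}W_h'W_h)^{-1}$. By the Woodbury formula,
\begin{equation}\label{loo}
M_{gg}=(I+W_gQ_gW_g')^{-1},\quad W_gQ=M_{gg}W_gQ_g,\quad Q=Q_g-Q_gW_g'M_{gg}W_gQ_g .
\end{equation}
Define $Q_{12}$ by omitting clusters 1 and 2. Put $D=W_1Q_{12}W_2'$ and $N_g=(I+W_gQ_{12}W_g')^{-1}$ for $g=1,2$. The first identity in (\ref{loo}), applied to the union of the two clusters, gives
\[
\begin{pmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{pmatrix}=\begin{pmatrix}N_1^{-1}&D\\D'&N_2^{-1}\end{pmatrix}^{-1}.
\]
Hence $H_{12}=N_1DM_{22}$ and $M_{22}=N_2+N_2D'H_{12}$. The matrices $N_1$, $N_2$ and $M_{22}$ have operator norm at most one, and $\|Q_{12}\|\le1/\lambda$. Together with (\ref{mom}), this gives
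\begin{equation}\label{two}
|H_{12}|\le|D|,\qquad |H_{12}-N_1DN_2|\le|D|^3,\qquad \E|D|^4\lesssim K^{-2}.
\end{equation}

\subsection{Proof of Lemma \ref{lem:ridge}}

(a) Fix $g$, and let $f_{-g}$ be the statistic $f$ computed without cluster $g$. For $h\ne g$ put $q_h=Q_gW_h'\mu_h$, and let $q=\sum_{h\ne g}q_h$. These vectors are independent of cluster $g$. With $W_{-g}$ denoting the remaining rows, $\|Q_gW_{-g}'\|^2\le1/\lambda$. So both $|q|^2$ and $\sum_h|q_h|^2$ are at most $|\mu|^2/\lambda$. By (\ref{mom}),
\[
\E|W_gq|^4+\E\Big(\sum_{h\ne g}|W_gq_h|^2\Big)^2\lesssim\frac{\E|\mu|^4}{\lambda^2}\lesssim\frac{n^2}{K^2}.
\]
By (\ref{loo}), block $g$ of $\off(H)\mu$ is $M_{gg}W_gq$. This proves the second claim. Again by (\ref{loo}),
\[
f-f_{-g}=2\mu_g'M_{gg}W_gq-q'W_g'M_{gg}W_gq+\sum_{h\ne g}q_h'W_g'M_{gg}W_gq_h .
\]
Hence $\E(f-f_{-g})^2\lesssim n/K$. The Efron--Stein inequality gives $\Var(f)\le\sum_g\E(f-f_{-g})^2\lesssim n^2/K$.

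(b) By (\ref{two}) and H\"older's inequality,
\[
\E[\mu_1'H_{12}\mu_2]=\E\big[(W_1'N_1\mu_1)'Q_{12}(W_2'N_2\mu_2)\big]+O(K^{-3/2}).
\]
Given clusters $3,\dots,G$, the two vectors in parentheses are i.i.d. Call their conditional mean $\psi$. For every unit vector $\theta$, $|\theta'\psi|\le\E[|W_1\theta||\mu_1|]\lesssim1$. The conditional expectation of the product is therefore $\psi'Q_{12}\psi$, which is nonnegative and $O(1/K)$. Multiplying by $G(G-1)$ gives both bounds.

(c) This follows from (\ref{two}), the independence of $\mu_1$ and $\mu_2$, and the Cauchy--Schwarz inequality.

(d) Write $M^{-1}=B+O$, where $O=\off(WW')/\lambda$ and $B\succeq I$ is block diagonal. Then $M-B^{-1}=-MOB^{-1}$, so
\[
\|\off(H)\|=\|\off(M-B^{-1})\|\le2\|O\| .
\]
Expand $\lambda^4\E\tr O^4$ as a sum over cycles of four clusters in which neighbors differ. A cycle with four distinct clusters contributes $T^4\tr\Sigma^4\lesssim K$. There are $O(n^3)$ other cycles. By H\"older's inequality each contributes at most $\E|W_1W_2'|^4\lesssim K^2$. Thus
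\[
\E\|O\|^4\lesssim(n^4K+n^3K^2)/K^4=o(n^4/K^2).
\]
This proves (d). \qed

\subsection{Proof of Lemma \ref{lem:signal}}

Let $H^\perp$ and $M^\perp$ be the ridge matrices of $W^\perp=W(I-\theta\theta')$, with the same penalty $\lambda$. Define
\[
X=\sum_g\mu_g'M^\perp_{gg}\mu_g,\qquad Y=\mu'M^\perp\mu .
\]
Since $WW'=W^\perp W^{\perp\prime}+\mu\mu'$, the Sherman--Morrison formula gives
\[
M=M^\perp-\frac{M^\perp\mu\mu'M^\perp}{\lambda+Y}.
\]
In particular $M^\perp\succeq M$, so $X\ge\hat p|\mu|^2$. Using $\off(H)=-\off(M)$, we obtain
\begin{equation}\label{sm}
\mu'\off(H)\mu=X-\frac{\lambda Y}{\lambda+Y}-\frac{\sum_g\{\mu_g'(M^\perp\mu)_g\}^2}{\lambda+Y}.
\end{equation}
We bound the right side from below in three steps. Each has an expected error of order at most $n/\sqrt K$.

First, the last term of (\ref{sm}) is at most $\max_g|\mu_g|^2\,|\mu|^2/\lambda$. Since $\E\max_g|\mu_g|^4\lesssim n$, its expectation is $O(n^{3/2}/K)=O(n/\sqrt K)$.

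Second, $X-Y=\mu'\off(H^\perp)\mu$. Lemma \ref{lem:ridge}(a) and (b), applied to $(W_g^\perp,\mu_g)$, give
\[
\E(Y-X)_+\lesssim n/\sqrt K+n^2K^{-3/2}\lesssim n/\sqrt K .
\]
The map $Y\mapsto\lambda Y/(\lambda+Y)$ is increasing with slope at most one, so
\[
X-\frac{\lambda Y}{\lambda+Y}\ge\frac{X^2}{\lambda+X}-(Y-X)_+ .
\]

Third, let $\kappa(t)=\hat p^2t/(\lambda+\hat pt)$. This function is increasing with slope at most $1/\lambda$, and $\kappa(mn)=\hat\kappa$. Since $X\ge\hat p|\mu|^2$,
\[
\frac{X^2}{\lambda+X}\ge|\mu|^2\kappa(|\mu|^2)\ge\hat\kappa|\mu|^2-\frac{|\mu|^2(mn-|\mu|^2)_+}{\lambda}.
\]
By Assumption 3, $\E|\mu|^2\ge mn$. Also $\Var(|\mu|^2)\lesssim n$. The last term therefore has expectation $O(n^{3/2}/K)$. \qed

\subsection{Proof of Lemma \ref{lem:A}}

By (\ref{loo}), $(1+\max_g|W_g|^2/\lambda)^{-1}\le\hat p\le1$. Assumption 2 then gives $\hat p\asymp1$, and hence $\hat\kappa\asymp n/K$, with probability tending to one. All claims except the lower bound on $|A|$ now follow from Lemmas \ref{lem:ridge} and \ref{lem:signal} on dividing by $\hat\kappa$.

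For that bound, sum Lemma \ref{lem:signal} over the $K$ coordinate vectors and apply Markov's inequality. Since $\E|W|^2\ge mnK$ and $\Var(|W|^2)\lesssim nK^2$, this gives
\[
\tr(AWW')\ge|W|^2-O_p(K^{3/2})\ge mnK(1-o_p(1)).
\]
On the other hand, $\tr(AWW')\le|A|\,|\off(WW')|$ and $\E|\off(WW')|^2\lesssim n^2K$. Hence $K/|A|^2=O_p(1)$. \qed

\subsection{Proof of Lemma \ref{lem:clt}}

We work conditionally on $W$. Put $d_g=n\bar v_g'\bar u_g$ and $b_g^*=\sqrt n\,b_g$. The vectors $(d_g,b_g^*)$ are independent and centered, with bounded fourth moments, and $\Var(b_g^*)=\Omega_g$. We have
\[
n\Psi=\sum_gd_g-\frac12\sum_{g<h}b_g^{*\prime}A_{gh}b_h^* .
\]
The summands are uncorrelated, so $\Var(\Psi)=\E\bar s^2=s_n^2$. The eigenvalues of $\Omega_g$ are bounded above and below, so $|A|^2\lesssim n^2s_n^2\lesssim n+|A|^2$. The first claim follows from Lemma \ref{lem:A}.

Let $\iota_g=1+\sum_h|A_{gh}|^2$. By Lemma \ref{lem:A},
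\[
\sum_g\iota_g=O_p(K),\qquad \max_g\iota_g\le1+T\|A\|^2=o_p(K).
\]
Squared summands with disjoint indices are independent, and $\E(b_g^{*\prime}A_{gh}b_h^*)^4\lesssim|A_{gh}|^4$. By the Cauchy--Schwarz inequality, $\Var(n^2\bar s^2)\lesssim\sum_g\iota_g^2=o_p(K^2)$. Hence $\bar s/s_n\to1$.

For normality, replace the vectors $(d_g,b_g^*)$ one at a time by Gaussian vectors with the same covariances. The part of $n\Psi$ that involves cluster $g$ is $d_g-\frac12b_g^{*\prime}\sum_hA_{gh}b_h^*$. It is linear in $(d_g,b_g^*)$, and at every stage its third absolute moment is $O(\iota_g^{3/2})$. Take a test function of $\Psi/s_n$ with three bounded derivatives. By a third-order Taylor expansion, the total change in its expectation is of order
\[
\sum_g\iota_g^{3/2}/(ns_n)^3=o_p(1).
\]
After the replacement, diagonalization writes $n\Psi$ as $\sum_j\{l_j\zeta_j+h_j(\zeta_j^2-1)\}$, with independent standard normal $\zeta_j$ and $\max_j|h_j|\lesssim\|A\|=o_p(ns_n)$. For each $i\ge3$, its cumulant of order $i$ is bounded by a constant times $\max_j|h_j|^{i-2}(ns_n)^2$. All higher cumulants of the standardized variable therefore vanish in the limit, which proves normality. \qed

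\subsection{Proof of Lemma \ref{lem:bench}}

(a) Let $\varsigma=\sqrt{\log n/K}$. For $j=1,2$ we have $\|Q_g^j\|\lesssim K^{-j}$ and $|Q_g^j|\lesssim K^{1/2-j}$. Both $Q_g-Q$ and $I-\Sigma$ have bounded rank, so $\tr(\Sigma Q_g^j)=\tr Q^j+O(K^{-j})$. The Hanson--Wright inequality, applied given the other clusters, and a union bound yield
\begin{equation}\label{hw}
\max_g\|W_gQ_g^jW_g'-(\tr Q^j)I\|=O_p(\varsigma K^{1-j}),\qquad j=1,2 .
\end{equation}
Write $t=\tr Q$. By (\ref{loo}) and (\ref{hw}), $M_{gg}=(1+t)^{-1}I+O_p(\varsigma)$ uniformly in $g$. The identity $\tr H=K-\lambda t$ then gives
\[
\lambda t+\frac{nt}{1+t}=K+O_p(n\varsigma).
\]
The left side is increasing in $t$ with slope at least $\lambda$. By (\ref{ridge}) it equals $K$ at $t=1/m-1$. This proves (a).

(b) By (\ref{loo}), (\ref{hw}) and part (a),
\[
\tr Q-\lambda\tr Q^2=\sum_g\tr(W_gQ^2W_g')=\sum_g\tr(M_{gg}W_gQ_g^2W_g'M_{gg})=nm^2\tr Q^2+o_p(1).
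\]
Since $\lambda+nm^2=mk/(1-m)$, it follows that
\[
\tr Q^2=\frac{(1-m)^2}{m^2k}+o_p(1/K).
\]
Recall that $H_{12}=N_1DM_{22}$. The matrices $N_1$ and $M_{22}$ are bounded, and they tend to $mI$ in probability by the argument for (a). The fourth moment bound in (\ref{two}) then gives $\E|H_{12}-m^2D|^2=o(1/K)$.

Given the other clusters, the entries of $D$ are centered and uncorrelated, with common variance $\tr\{(\Sigma Q_{12})^2\}=\tr Q^2+O(K^{-2})$. As $K\tr Q^2$ is bounded, we may take expectations to obtain
\[
\E\tr(\Omega H_{12}\Omega H_{21})=(\tr\Omega)^2\,\frac{m^2(1-m)^2}{k}+o(1/K).
\]
Multiplying by $G(G-1)$ gives the stated value for the mean of the sum.

It remains to bound its variance. We have $dH=M(dW\,W'+W\,dW')M/\lambda$ and $\|MW\|\le\sqrt\lambda/2$. Hence $|dH|\le|dW|/\sqrt\lambda$, and the gradient of the sum with respect to $W$ has norm $O(|\off(H)|/\sqrt\lambda)$. By the Gaussian Poincar\'e inequality and (\ref{two}), the variance is $O(n^2/K^2)=o(n^4/K^2)$. \qed

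\end{document}
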